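# Close conjugates: quartics, p-adic cubics, and the gap between Mahler's and Koksma's exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct irreducible integer quartics of height $H$ with two roots at distance at most $H^{-5/2+o(1)}$, and show that the exponent $5/2$ is optimal under Hall's conjecture. We prove that the $p$-adic separation exponent of cubics is exactly $2$. For every degree $d$ and every place of $\mathbb Q$, we construct irreducible polynomials with separation exponent at least $(2d-1)/3$. It follows that the difference $w_d-w_d^*$ of Mahler's and Koksma's exponents takes every value in $[0,(2d-1)/3)$. Under Hall's conjecture, the supremum of $w_4-w_4^*$ is $5/2$.

## 1. Introduction

Let $P\in\mathbb Z[x]$ be separable, and let $H(P)$ be the largest absolute value of its coefficients. For a place $v$ of $\mathbb Q$, let $\operatorname{sep}_v(P)$ be the least distance between two roots of $P$ in $\overline{\mathbb Q}_v$. Put
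$$e(d,v)=\limsup_{\deg P=d,\ H(P)\to\infty}\frac{-\log \operatorname{sep}_v(P)}{\log H(P)}.$$
We write $e_{\rm irr}$ when $P$ is required to be irreducible over $\mathbb Q$, and $e^*_{\rm irr}$ when it is also monic. We omit $v$ when $v=\infty$.

For a real number $\xi$, let $w_d(\xi)$ be the supremum of the $w$ such that $0<|P(\xi)|\le H(P)^{-w}$ for infinitely many $P\in\mathbb Z[x]$ of degree at most $d$. Let $w_d^*(\xi)$ be the supremum of the $w$ such that $0<|\xi-\alpha|\le H(\alpha)^{-w-1}$ for infinitely many algebraic $\alpha$ of degree at most $d$. Here $H(\alpha)$ is the height of the minimal polynomial $P_\alpha$ of $\alpha$ over $\mathbb Z$.

### Previous results

Mahler [12] proved $e(d)\le d-1$. Evertse [11] and Schönhage [15] proved $e(3)=e_{\rm irr}(3)=2$. For $d\ge4$, the best lower bounds were those of Bugeaud and Dujella [5, 6]:
$$e_{\rm irr}(d)\ge \frac d2+\frac{d-2}{4(d-1)},\qquad e^*_{\rm irr}(d)\ge\frac d2-\frac14,\qquad e(d)\ge\frac{2d-1}3 .$$
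The last bound comes from reducible polynomials. For quartics these give $e_{\rm irr}(4)\ge13/6$ and $e(4)\ge7/3$.

In the $p$-adic case even degree three was open. Pejković [13] proved $e_{\rm irr}(3,p)\ge25/14$ for odd $p$. Beresnevich and Dixon [1] proved $e_{\rm irr}(d,p)\ge(d+1)/3$ for all $d$ and $p$.

For transcendental $\xi$ one has $w_d^*\le w_d\le w_d^*+d-1$. Whether the second inequality is sharp for $d\ge4$ is an open question [4, §3]. The difference $w_d-w_d^*$ was known to take every value in $[0,\frac d2+\frac{d-2}{4(d-1)})$ [5]. As observed in [6], the reducible examples do not appear to improve this.

### New results

*Hall's conjecture* here means the assertion that $|x^3-y^2|\gg_\varepsilon |x|^{1/2-\varepsilon}$ for every $\varepsilon>0$ and all integers $x,y$ with $x\neq0$ and $x^3\ne y^2$. It follows from the $abc$ conjecture.

**Theorem 1.** (a) $e(4)\ge e_{\rm irr}(4)\ge 5/2$.

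(b) If Hall's conjecture holds, then $e(4)=e_{\rm irr}(4)=5/2$.

**Theorem 2.** For every prime $p$, $e(3,p)=e_{\rm irr}(3,p)=2$.

**Theorem 3.** Let $d\ge2$ and let $v$ be any place of $\mathbb Q$. There are infinitely many irreducible $P\in\mathbb Z[x]$ of degree $d$ with two roots $\alpha\neq\alpha'$ in $\mathbb Q_v$ such that
$$|\alpha-\alpha'|_v\ll H(P)^{-(2d-1)/3}.$$
In particular, $e_{\rm irr}(d,v)\ge(2d-1)/3$.

**Theorem 4.** For $d\ge3$, we have $e^*_{\rm irr}(d)\ge(2d-2)/3$ if $d$ is odd, and $e^*_{\rm irr}(d)\ge(2d-4)/3$ if $d$ is even.

Theorem 4 is new for $d=5$ and all $d\ge7$. For odd $d\ge5$ it also exceeds the known bounds for reducible monic polynomials [6, 10].

**Theorem 5.** (a) For $d\ge4$, the function $w_d-w_d^*$ takes every value in $[0,(2d-1)/3)$.

(b) The function $w_4-w_4^*$ takes every value in $[0,5/2)$.

(c) If Hall's conjecture holds, then $w_4(\xi)\le w_4^*(\xi)+5/2$ for every transcendental real $\xi$.

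Thus, under Hall's conjecture, the classical inequality $w_4\le w_4^*+3$ is not sharp, and the optimal constant is $5/2$.

Only Theorems 1(b) and 5(c) are conditional. Hall's conjecture already governs the separation of monic cubics [7]. We do not determine the exponents for $d\ge5$, nor whether $w_4-w_4^*$ attains the endpoint $5/2$.

### Method

The key idea is Evertse's [11, §2]. One applies a Möbius substitution whose two defining vectors are good approximations, of comparable size, to one root. This pushes the other roots together at little cost in height. Evertse uses it inside a fixed number field. We use it in three other ways.

* For Theorem 2 we apply it to $p$-adic approximation lattices.
* For Theorem 1 we start with quartics having two close pairs of roots, and approximate one pair. The other pair becomes much closer, at almost no cost in height.
* For Theorems 3 and 4 we apply it to a cubic algebraic *function*. This gives a curve of bidegree $(3,d)$ with two very close branches. We then interchange the variable and the parameter.

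## 2. Preliminaries

Implied constants may depend on the degree and on other fixed data.

**Substitutions.** Let $F(X,Y)=a_0\prod_i(X-\beta_iY)$ be an irreducible integer form of degree at least $2$. Let $(a_1,b_1),(a_2,b_2)\in\mathbb Z^2$ have determinant $m\ne0$. Then
$$G(x)=F(a_1x+a_2,\,b_1x+b_2)=a_0\prod_i\big((a_1-b_1\beta_i)x+(a_2-b_2\beta_i)\big)\tag{2.1}$$
is irreducible of the same degree. Its roots satisfy
$$\alpha_i=-\frac{a_2-b_2\beta_i}{a_1-b_1\beta_i},\qquad \alpha_i-\alpha_j=\frac{\pm m(\beta_i-\beta_j)}{(a_1-b_1\beta_i)(a_1-b_1\beta_j)}.\tag{2.2}$$

**Standard estimates** (see [3, Appendix A] and [11, §3]). Let $P\in\mathbb Z[x]$ be separable of degree $n\ge2$, with complex roots $\alpha_i$, discriminant $\Delta$ and Mahler measure $M\asymp H(P)$. The quantities
$$g_{ij}=\frac{|\alpha_i-\alpha_j|}{\max(1,|\alpha_i|)\max(1,|\alpha_j|)}$$
are at most $2$ and satisfy the triangle inequality. Moreover,
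$$|\Delta|^{1/2}=M^{n-1}\prod_{i<j}g_{ij},\qquad |P'(\alpha_1)|\ge M\prod_{j>1}g_{1j}\gg H(P)^{2-n}.\tag{2.3}$$
If $\alpha$ is a root nearest to $\xi$, then
$$|P(\xi)|\ge2^{1-n}|P'(\alpha)|\,|\xi-\alpha|,\tag{2.4}$$
and this also holds for $n=1$. Distinct algebraic numbers of degree at most $d$ satisfy Liouville's inequality
$$|\alpha-\beta|\gg H(\alpha)^{-d}H(\beta)^{-d}.\tag{2.5}$$
Gelfond's inequality states that $H(P_1P_2)\asymp H(P_1)H(P_2)$. Hence a bound $|P(\xi)|\gg H(P)^{-w}$, with $w\ge0$, for the primitive irreducible $P$ of degree at most $d$ extends to all nonzero integer polynomials of degree at most $d$.

We also need a standard form of Hilbert's irreducibility theorem (compare [16, Chapter 3]).

**Lemma 2.1.** Let $R\in\mathbb Z[x,t]$ be irreducible, of degree $d\geq 2$ in $x$. There are integers $t_0$ and $N\ge1$, with $N$ coprime to any prescribed positive integer, such that $R(x,t_1)$ is irreducible of degree $d$ for every rational $t_1\equiv t_0\pmod N$.

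*Proof.* Let $\mathcal G$ be the Galois group of $R$ over $\mathbb Q(t)$. Let $E(t)$ be the product of the leading coefficient and the discriminant of $R$ in $x$. The splitting field defines an étale $\mathcal G$-cover of $\operatorname{Spec}\mathbb Z[t,1/E]$. So for a prime $\ell\nmid E(t_1)$, the Frobenius class in $\mathcal G$ of the specialization at $t_1$ depends only on $t_1\bmod\ell$.

By Hilbert's theorem, choose $t_0\in\mathbb Z$ with $E(t_0)\ne0$ and with specialized group $\mathcal G$. By Chebotarev's theorem, choose for each conjugacy class of $\mathcal G$ a large prime with that Frobenius class. Let $N$ be the product of these primes. If $t_1\equiv t_0\pmod N$, the specialized group at $t_1$ meets every conjugacy class of $\mathcal G$. By Jordan's lemma it equals $\mathcal G$, which is transitive. ∎

## 3. Cubics over $\mathbb Q_p$: proof of Theorem 2

The $p$-adic analogues of $g_{ij}$ and $M$ are at most $1$. So every separable cubic satisfies $\operatorname{sep}_p(P)\ge|\Delta|_p^{1/2}\ge|\Delta|^{-1/2}\gg H(P)^{-2}$.

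For the converse, fix a monic irreducible cubic in $\mathbb Z[x]$ with roots $\beta_1,\beta_2,\beta_3\in\mathbb Z_p$. For example, take one that is congruent to $x^3-x$ modulo a high power of $p$ and is Eisenstein at another prime. Let $F$ be its homogenization. The lattices
$$L_k=\{(a,b)\in\mathbb Z^2:\ |a-b\beta_1|_p\le p^{-k}\}$$
are nested and have index $p^k$. By Minkowski's theorem, $L_k$ contains a nonzero vector $\mathbf u_k$ of length $O(p^{k/2})$.

Suppose that for all large $k$ we had $\mathbf u_k=m_k\mathbf u$ with a fixed primitive vector $\mathbf u$. Since $\beta_1\notin\mathbb Q$, this would give $|m_k|_p\ll p^{-k}$ and so $|m_k|\gg p^k$, which is impossible. Hence $\mathbf u_k$ and $\mathbf u_{k+1}$ are independent for infinitely many $k$. For these $k$, the lattice $L_k$ has a basis $(a_1,b_1),(a_2,b_2)$ of vectors of length $O(p^{k/2})$.

Form $G$ as in (2.1). Its factor with $i=1$ is divisible by $p^k$ in $\mathbb Z_p[x]$. Hence $P=p^{-k}G$ lies in $\mathbb Z[x]$, and $H(P)\ll p^{k/2}$.

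Since $L_k$ contains a vector with $b=1$, we may assume $p\nmid b_1$. For large $k$ and $i=2,3$ we then have $|a_1-b_1\beta_i|_p=|\beta_1-\beta_i|_p$. Now (2.2) gives
$$|\alpha_2-\alpha_3|_p\asymp p^{-k}\ll H(P)^{-2}.\qquad∎$$

## 4. Quartics: proof of Theorem 1(a)

### 4.1. A family with two close pairs

The family below was suggested by the elliptic curves underlying Danilov's examples for Hall's problem [9]. We verify directly everything we use.

A bar denotes conjugation in $\mathbb Q(\sqrt2)$, acting on coefficients. Put
$$\omega=1+\sqrt2,\qquad c=2\sqrt2,\qquad u=x^2-\omega,\qquad \bar u=u+c.$$
Since $\omega\bar\omega=-1$, expansion gives
$$\bar\omega u^2-2u\bar u+\omega\bar u^2=8x^2,\qquad \omega\bar u^2-\bar\omega u^2=c(x^4+1).\tag{4.1}$$
Let $\eta=\omega^{-4k}$ with $k\to\infty$. Then $\bar\eta=\eta^{-1}$. Also $\eta\equiv1\pmod4$, because $\omega^4=17+12\sqrt2$. Define
$$\Phi_\eta=\eta^{-2}u^2+2c\eta^{-1}xu+c(x^4+1)+2c\eta x\bar u-\eta^2\bar u^2,\qquad P_\eta=\Phi_\eta/c.$$

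**Lemma 4.1.** $P_\eta$ is an irreducible integer quartic with leading coefficient $\asymp\eta^{-2}$. For small $\eta$, its roots can be numbered so that:

1. $\beta_1,\beta_2$ are real and tend to $-\sqrt\omega$, and $|\beta_1-\beta_2|\asymp\eta^{5/2}$;
2. $\beta_3,\beta_4=\zeta+O(\eta^{5/2})$, where $\zeta=\zeta_0+\zeta_1\eta+\zeta_2\eta^2$ with fixed real algebraic numbers $\zeta_i$, and $\zeta_0=\sqrt\omega$.

*Proof.* We have $\Phi_\eta=W-\overline W$, where
$$W=\eta^{-2}u^2+2c\eta^{-1}xu+\sqrt2(x^4+1)\in\mathbb Z[\sqrt2][x].$$
So $P_\eta$ is the coefficient of $\sqrt2$ in $W$. It lies in $\mathbb Z[x]$ and is congruent modulo $4$ to
$$P_1=x^4+4x^3-2x^2-4x+3.$$
Since $P_1(x+1)=x^4+8x^3+16x^2+8x+2$, the polynomial $P_\eta(x+1)$ is Eisenstein at $2$. The leading coefficient is $(\eta^{-2}+c-\eta^2)/c$.

By (4.1),
$$\Phi_\eta=S^2+T,\qquad S=\eta^{-1}u+cx+\eta\bar u,\qquad T=2\omega^{-1}(u^2-\omega\eta^2\bar u^2).$$
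For each choice of $\rho=\pm\sqrt\omega$, the quadratic $\eta S$ has a root $x_\rho=\rho+O(\eta)$. This root is a convergent power series in $\eta$ with real algebraic coefficients.

At $x=x_\rho$ we have $u=-\eta(cx+\eta\bar u)$ and $\bar u=c+O(\eta)$. Using (4.1) again, we find at this point
$$\begin{aligned}u^2-\omega\eta^2\bar u^2&=\eta^2\big(8x^2-\omega\bar u^2+2c\eta x\bar u+\eta^2\bar u^2\big)\\&=\eta^2\big(\bar\omega u^2-2u\bar u+2c\eta x\bar u+\eta^2\bar u^2\big)=32\rho\eta^3+O(\eta^4).\end{aligned}$$
Within distance $O(\eta)$ of $\rho$ we have $\partial_xT=O(\eta)$ and $\eta\,\partial_xS=2\rho+O(\eta)$. Therefore
$$\eta^{-3}\Phi_\eta(x_\rho+\eta^{5/2}y)\longrightarrow4\omega y^2+64\rho/\omega,$$
locally uniformly in $y\in\mathbb C$. The limit has two simple zeros, and they are real when $\rho<0$. By Hurwitz's theorem, the left side has exactly one zero near each of them. Since $\Phi_\eta$ has real coefficients, these zeros are real when $\rho<0$. For $\zeta$, take the truncation of $x_{\sqrt\omega}$ after the term in $\eta^2$. ∎

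### 4.2. Balanced approximations

Put $Q=\eta^{-5/4}$. The next lemma replaces Evertse's use of Roth's theorem. We use the Subspace Theorem in the manner of Corvaja and Zannier's work on power sums [8].

**Subspace Theorem** (Schmidt [14]). Let $L_1,\dots,L_n$ be linearly independent linear forms in $n$ variables with real algebraic coefficients, and let $\varepsilon>0$. The nonzero $\mathbf x\in\mathbb Z^n$ with $\prod_i|L_i(\mathbf x)|\le\|\mathbf x\|^{-\varepsilon}$ lie in finitely many proper subspaces of $\mathbb Q^n$.

**Lemma 4.2.** Fix $0<\delta<1$. For all sufficiently small $\eta=\omega^{-4k}$, no nonzero $(a,b)\in\mathbb Z^2$ satisfies
$$|b|\le Q^{1-\delta},\qquad|a-b\zeta|\le Q^{-1-\delta}.$$

*Proof.* Suppose there is a solution for infinitely many $\eta$. Then $b\ne0$ and $a/b\to\sqrt\omega$. Fix an integer $N\ge2/\delta$. Let $\mathbf r(\eta)\in\mathbb Z^{2N+1}$ have the coordinates
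$$1,\qquad\eta^j+\eta^{-j},\qquad(\eta^j-\eta^{-j})/\sqrt2\qquad(1\le j\le N).$$
There are fixed independent linear forms $\ell_j$ over $\mathbb Q(\sqrt2)$, for $|j|\le N$, with $\ell_j(\mathbf r(\eta))=\eta^j$. Consider the following $4N+2$ independent forms in $(\mathbf y,\mathbf z)$:
$$\begin{gathered}\ell_j(\mathbf z)\quad(|j|\le N),\qquad \ell_{N-1}(\mathbf y),\qquad\ell_N(\mathbf y),\\ \ell_j(\mathbf y)-\sum_{i=0}^2\zeta_i\ell_{j+i}(\mathbf z)\quad(-N\le j\le N-2).\end{gathered}$$
At $\mathbf x=(a\mathbf r(\eta),b\mathbf r(\eta))$, their values are $b\eta^j$, $a\eta^{N-1}$, $a\eta^N$ and $(a-b\zeta)\eta^j$. The powers of $\eta$ cancel in the product, whose absolute value is
$$|b|^{2N+1}|a|^2|a-b\zeta|^{2N-1}\ll Q^{4-(4N+2)\delta}\le Q^{-4}.$$
Also $\|\mathbf x\|\ll Q^{N+1}$. By the Subspace Theorem, infinitely many of these points lie in one rational hyperplane.

The coordinates of $\mathbf r$ are linearly independent as Laurent polynomials in $\eta$. So we obtain fixed Laurent polynomials $A,B$ over $\mathbb Q(\sqrt2)$, not both zero, with $aA(\eta)=bB(\eta)$ infinitely often. As $b\neq0$, the polynomial $A$ is nonzero.

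Letting $\eta\to0$ in $a/b=B(\eta)/A(\eta)$ gives $\sqrt\omega\in\mathbb Q(\sqrt2)$. This is impossible, since $\omega$ has norm $-1$. ∎

### 4.3. The substitution

The norm $\max(|b|/Q,\ Q|a-b\zeta|)$ on $\mathbb R^2$ has a unit ball of area $4$. So its successive minima on $\mathbb Z^2$ satisfy $\lambda_1\lambda_2\le1$. Lemma 4.2 gives $\lambda_1\ge Q^{-\delta}$. Hence $\mathbb Z^2$ has a basis with
$$|b_j|\le Q^{1+\delta},\qquad|a_j-b_j\zeta|\le Q^{-1+\delta}\qquad(j=1,2).$$
Order it so that $|b_1|\ge|b_2|$. Its determinant is $\pm1$, so $|b_1|\ge Q^{1-\delta}/2$. Since $\eta^{5/2}=Q^{-2}$, Lemma 4.1 gives
$$\begin{aligned}|a_j-b_j\beta_i|&\ll Q^{-1+\delta}&&(i=3,4;\ j=1,2),\\ |a_2-b_2\beta_i|\ll|a_1-b_1\beta_i|&\asymp|b_1|&&(i=1,2).\end{aligned}$$
Apply (2.1) to the homogenization of $P_\eta$. The resulting irreducible quartic $G$ satisfies
$$H(G)\ll\eta^{-2}Q^{4\delta}=\eta^{-2-5\delta}.$$
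By (2.2), its roots $\alpha_1,\alpha_2$ are real and bounded, and
$$0<|\alpha_1-\alpha_2|\ll\eta^{5/2}Q^{-2+2\delta}=\eta^{5-5\delta/2}.$$
This distance tends to $0$, so $H(G)\to\infty$. Letting $\delta\to0$ proves Theorem 1(a). ∎

## 5. Quartics: proofs of Theorems 1(b) and 5(c)

Assume Hall's conjecture. Let $P=a_0\prod(x-\alpha_i)$ be a separable integer quartic, with its roots in any order. Put
$$\begin{gathered}A=a_0(\alpha_1-\alpha_2)(\alpha_3-\alpha_4),\qquad B=a_0(\alpha_1-\alpha_3)(\alpha_4-\alpha_2),\\ C=a_0(\alpha_1-\alpha_4)(\alpha_2-\alpha_3).\end{gathered}$$
Then $A+B+C=0$ and $(ABC)^2=\Delta$. The classical invariants $I,J\in\mathbb Z$ of $P$ satisfy $2I=A^2+B^2+C^2$ and $4I^3-J^2=27\Delta$.

Thus $A,B,C$ are the roots of $x^3-Ix-ABC$. With $m=\max(g_{12}g_{34},\,g_{13}g_{24},\,g_{14}g_{23})\le4$, it follows that
$$Mm=\max(|A|,|B|,|C|)\ll|I|^{1/2}+|\Delta|^{1/6}.$$
Fix a small $\varepsilon>0$. Hall's conjecture, applied to $(4I,4J)$, gives $|\Delta|\gg|I|^{1/2-\varepsilon}$. Hence $|\Delta|^{1/2}\gg(Mm)^{1/2-\varepsilon}$.

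By the triangle inequality, $g_{23}g_{24}g_{34}\le(g_{12}+g_{13})g_{24}g_{34}\le4m$. So (2.3) yields
$$g_{12}g_{13}g_{14}\gg M^{-5/2-\varepsilon}m^{-1/2-\varepsilon}\gg M^{-5/2-\varepsilon}.$$
Consequently
$$|\alpha_1-\alpha_2|\gg H(P)^{-5/2-\varepsilon},\qquad|P'(\alpha_1)|\gg H(P)^{-3/2-\varepsilon}.$$
The first bound proves Theorem 1(b).

The second bound also holds in degrees below four, by (2.3) and trivially in degree one. Let $\xi$ be transcendental with $w_4^*(\xi)$ finite. By (2.4), every primitive irreducible $P$ of degree at most four satisfies
$$|P(\xi)|\gg H(P)^{-w_4^*(\xi)-5/2-2\varepsilon}.$$
Gelfond's inequality now proves Theorem 5(c). ∎

## 6. All degrees and all places: proof of Theorem 3

### 6.1. Substitutions over a function field

In $\mathbb Q(w)$, define
$$Y=\frac{w^2(w-3)}{1-3w},\qquad\gamma_n=\frac1{6n+3},\qquad f_0=w,\qquad f_{n+1}=Y\,\frac{f_n-\gamma_n}{1-\gamma_nf_n}.$$
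This is Schur's continued fraction algorithm, in the variable $1/Y$, for the branch of $w$ through $1/3$. For example, $f_1=w^2$ and $f_2=w^2(3w+1)/(w+3)$.

Let $s=w+\cdots\in\mathbb Q[[w]]$ be the local parameter with $Y=-3s^2$, and write $f_n=F_n(s)$ near $w=0$.

**Lemma 6.1.** For $n\ge1$:

1. $\mathbb Q(Y,f_n)=\mathbb Q(w)$;
2. $Y(1/w)=1/Y(w)$ and $f_n(1/w)=1/f_n(w)$;
3. $F_n(s)=3\gamma_{n-1}s^2+\cdots$, and $F_n(s)-F_n(-s)$ has order exactly $2n+1$;
4. the rational function $f_n$ has degree $n+1$.

*Proof.* Each $f_n$ is a Möbius transform of $w$ over $\mathbb Q(Y)$, which gives (1). Part (2) and the first assertion of (3) follow at once by induction. The rest of (3) follows by induction from
$$F_{n+1}(s)-F_{n+1}(-s)=\frac{-3s^2(1-\gamma_n^2)\,(F_n(s)-F_n(-s))}{(1-\gamma_nF_n(s))(1-\gamma_nF_n(-s))}.$$

For (4), put $X=1/Y$, $\vartheta=X\,d/dX$ and $\nu=n+\frac12$, so that $\nu\gamma_n=\frac16$. We claim that for all $n\geq0$,
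$$\vartheta f_n=\frac{1-Xf_n^2}{6(1-X)}-\nu f_n=\frac{1-f_n^2}{6(1-X)}-\nu f_n(1-\gamma_nf_n).\tag{6.1}$$
The last two expressions are identically equal. The case $n=0$ follows from
$$1-X=\frac{(w-1)^3}{w^2(w-3)},\qquad\vartheta w=\frac{w(w-3)(1-3w)}{6(w-1)^2}.$$
For the inductive step, drop the index $n$ and put $g=(f-\gamma)/(1-\gamma f)$. Then
$$\vartheta g=\frac{(1-\gamma^2)\vartheta f}{(1-\gamma f)^2},\qquad1-g^2=\frac{(1-\gamma^2)(1-f^2)}{(1-\gamma f)^2},\qquad g+\gamma=\frac{(1-\gamma^2)f}{1-\gamma f}.$$
Hence
$$\vartheta g=\frac{1-g^2}{6(1-X)}-\nu(g+\gamma)=\frac{X-g^2}{6(1-X)}-\nu g.$$
Substituting $g=Xf_{n+1}$ gives (6.1) for $n+1$.

At $w=1/3$, the function $X$ has a simple zero. If $f_n$ is regular there, (6.1) forces $f_n(1/3)=\gamma_n$. Then $g(1/3)=0$, so $f_{n+1}$ is also regular there. By induction, $g(1/3)=0$ for every $n$.

By (2), $g$ has a pole at $3$. It is finite and nonzero at $0$ and at $\infty$. Since
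$$\operatorname{div}Y=2[0]+[3]-[1/3]-2[\infty],$$
the product $f_{n+1}=Yg$ has exactly one more zero than $g$, counted with multiplicity. So $\deg f_{n+1}=\deg f_n+1$. ∎

### 6.2. Interchanging the variables

Take $f=f_{d-1}$ and $F=F_{d-1}=c_0s^2+\cdots$. All the power series below are algebraic, with rational coefficients, and so converge near $0$ in $\mathbb Q_v$.

For $\tau=c_0r^2$, the equation $F(s)=\tau$ has two solutions $s_\pm=\pm r+\cdots\in\mathbb Q[[r]]$. They satisfy
$$(s_++s_-)\big(-2c_0r+O(r^2)\big)=F(s_-)-F(-s_+)=F(s_+)-F(-s_+).$$
By Lemma 6.1(3), $s_++s_-$ has order $2d-2$ in $r$. So for small $\tau\in c_0(\mathbb Q_v^\times)^2$, the function $Y$ takes two values $Y_\pm=-3s_\pm^2\in\mathbb Q_v$ on the fibre $f=\tau$, with
$$|Y_\pm|_v\ll|\tau|_v,\qquad|Y_+-Y_-|_v\asymp|\tau|_v^{\,d-1/2}.\tag{6.2}$$

### 6.3. Specialization

We now move the point $\tau=0$ to a quadratic irrational, which has much better rational approximations than $0$ does. This is the Pell equation device of Danilov [9].

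Choose $D$ and $\lambda\in\mathbb Q(\sqrt D)\subset\mathbb Q_v$ as follows.

* If $v=\infty$, let $D=2$ and $\lambda=3+2\sqrt2$.
* If $v=p$, let $D=1-4p$. Let $\lambda=(1+\sqrt D)/2$ be the root of $x^2-x+p$ that is a unit in $\mathbb Z_p$.

Put $\kappa(w)=\sqrt D\,(1+w)/(1-w)$. Conjugating $\sqrt D$ changes $\kappa(w)$ into $\kappa(1/w)$. By Lemma 6.1(2), the maps
$$\tilde Y=\kappa\circ Y\circ\kappa^{-1},\qquad\tilde f=\kappa\circ f\circ\kappa^{-1}$$
are therefore defined over $\mathbb Q$. They have degrees $3$ and $d$. By Lemma 6.1(1), the map $(\tilde Y,\tilde f)$ is birational onto its image. So there is an irreducible $R\in\mathbb Z[x,t]$ with
$$R(\tilde Y,\tilde f)=0,\qquad\deg_xR=d,\qquad\deg_tR=3.$$

Take $t_0$ and $N$ from Lemma 2.1, with $N$ odd, and prime to $p$ if $v=p$. Replace $\lambda$ by a positive power of itself that is congruent to $1$ modulo $N$. By weak approximation, choose integers $a_0,b_0$ with $b_0$ prime to $N$ and
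$$a_0/b_0\equiv t_0\pmod N,\qquad\tau_0:=\kappa^{-1}(a_0/b_0)\in c_0(\mathbb Q_v^\times)^2.$$
For large $k$, define $a,b\in\frac12\mathbb Z$ by $a+b\sqrt D=(a_0+b_0\sqrt D)\lambda^{2k}$. Then $a/b\equiv t_0\pmod N$. Also $a/b=\kappa(\tau)$, where
$$\tau=\frac{a-b\sqrt D}{a+b\sqrt D}=\tau_0(\bar\lambda/\lambda)^{2k}\in c_0(\mathbb Q_v^\times)^2.$$

We have $|\tau|_v\asymp\max(|a|,|b|)^{-2}$. Indeed, for $v=\infty$ both sides are $\asymp\lambda^{-4k}$. For $v=p$ both are $\asymp(\lambda\bar\lambda)^{-2k}$, because $D<0$, $\lambda$ is a $p$-adic unit, and $\lambda\bar\lambda$ is a power of $p$.

The polynomial $P(x)=(2b)^3R(x,a/b)$ therefore lies in $\mathbb Z[x]$, is irreducible of degree $d$, and has $H(P)\ll|\tau|_v^{-3/2}$. Its roots $\kappa(Y_\pm)\in\mathbb Q_v$ tend to $\sqrt D$. By (6.2),
$$|\kappa(Y_+)-\kappa(Y_-)|_v\asymp|\tau|_v^{\,d-1/2}\ll H(P)^{-(2d-1)/3}.\qquad∎$$

## 7. Monic polynomials: proof of Theorem 4

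Put $X=z-z^3$. Define
$$\begin{gathered}A_{-1}=-6,\qquad A_0=4,\qquad B_n=9(-1)^{n+1},\\ a_n=\frac{8n+4}{A_n},\qquad A_{n+1}=(27+B_n)a_n+A_{n-1}.\end{gathered}$$
Since $A_1=12$, all $A_n$ and $a_n$ with $n\ge0$ are positive. Let
$$h_0=z,\qquad h_{n+1}=\frac{a_n}X-\frac1{h_n}.$$
Each $h_n$ is an odd function of $z$, and is a Möbius transform of $z$ over $\mathbb Q(X)$. We claim that
$$(4-27X^2)\frac{dh_n}{dX}=A_n+\Big(B_nX-\frac{8n}X\Big)h_n+A_{n-1}h_n^2.\tag{7.1}$$
For $n=0$, this follows from $4-27X^2=(1-3z^2)^2(4-3z^2)$. Given (7.1) for $n$, the left side for $n+1$ equals
$$27a_n-\frac{4a_n}{X^2}+A_n\Big(\frac{a_n}X-h_{n+1}\Big)^2+\Big(B_nX-\frac{8n}X\Big)\Big(\frac{a_n}X-h_{n+1}\Big)+A_{n-1}.$$
Since $A_na_n=8n+4$, this is the right side for $n+1$.

If the odd function $h_n$ is regular at $z=0$, then (7.1) gives $h_n=X/a_n+O(X^3)$ there, and so $h_{n+1}$ is regular at $z=0$. Thus every $h_n$ has a simple zero at $0$.

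It follows inductively that the poles of $h_{n+1}$ are simple poles at $z=\pm1$, together with the zeros of $h_n$ other than $0$. Hence $\deg h_n=n+1$. The recursion also shows that $h_n(\infty)=\infty$ for even $n$.

Let $z_\pm(X)$ be the branches of $z$ with $z_\pm(0)=\pm1$. The identity
$$h_{n+1}(z_+)-h_{n+1}(z_-)=\frac{h_n(z_+)-h_n(z_-)}{h_n(z_+)h_n(z_-)}$$
shows that $h_n(z_+)-h_n(z_-)$ has order $2n-2$ in $X$ for $n\ge1$.

Now take $n=2\lfloor(d-1)/2\rfloor$. Put $f=h_n$ if $d$ is odd, and $f=h_n+1/X$ if $d$ is even. Then $f$ has degree $d$, simple poles at $\pm1$, and a pole at $\infty$. Moreover $\mathbb Q(X,f)=\mathbb Q(z)$.

The only pole of $X$ is a pole of $f$, so $X$ is integral over $\mathbb Q[f]$. The minimal equation $R(X,f)=0$ is thus monic of degree $d$ in $X$, and has degree $3$ in $f$.

The two series $1/f(z_\pm(X))$ have order $1$, and their difference has order $2n$. The same is true of their compositional inverses. So for large $t$, the polynomial $R(x,t)$ has two roots at distance $\asymp t^{-2n}$.

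Fix a positive integer $L$ with $L^dR(x/L,t)\in\mathbb Z[x,t]$. For integers $t$, this polynomial in $x$ is monic of height $O(t^3)$. By Lemma 2.1, it is irreducible for infinitely many positive integers $t$. Hence $e^*_{\rm irr}(d)\ge2n/3$. ∎

## 8. Mahler's and Koksma's exponents

The value $0$ is taken by $w_d-w_d^*$ at almost every real number [4, Theorem 2.8]. The close roots constructed in Section 4, and in Section 6 for $v=\infty$, are real and bounded. So parts (a) and (b) of Theorem 5 follow from the next proposition. Its strategy is Bugeaud's [2], which goes back to Schmidt and R. C. Baker.

**Proposition 8.1.** Let $d\ge2$ and $E>0$. Suppose there is a bounded sequence of real algebraic numbers $\alpha$ of degree $d$, with $H(\alpha)\to\infty$, each having a conjugate $\alpha'\ne\alpha$ with $|\alpha-\alpha'|\ll H(\alpha)^{-E}$. Then for each $\delta\in(0,E)$ there is a transcendental real $\xi$ with $w_d(\xi)-w_d^*(\xi)=\delta$.

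*Proof.* **Step 1: translates.** Write $H=H(\alpha)$. Since $\alpha$ is bounded, $|P_\alpha'(\alpha)|\ll H^{1-E}$. By (2.3), we may pass to a subsequence on which $|P'_\alpha(\alpha)|=H^{1-E'+o(1)}$, with $E\le E'\le d-1$. Define $\theta>0$ by $E'=\delta(1+d\theta)$, and put $\mu=d+1/\theta$.

For large $H$, choose a prime $q\in[H^\theta,2H^\theta]$ that does not divide the leading coefficient of $P_\alpha$. This excludes at most $1/\theta$ primes.

Call $\gamma=\alpha+a/q$ a *translate* if $a\in\mathbb Z$, $q\nmid a$ and $\gamma\in[0,1]$. The polynomial $q^dP_\alpha(x-a/q)$ is then nonzero modulo every prime, so it equals $P_\gamma$. Therefore
$$H(\gamma)\asymp q^dH\asymp q^\mu,\qquad|P'_\gamma(\gamma)|=H(\gamma)^{1-\delta+o(1)}.\tag{8.1}$$

**Step 2: nested intervals.** Fix $V>d+d(d+2)\mu$, and put $W=V+d$. Note that $V>3d+2$. Below, $\beta$ ranges over the algebraic numbers of degree at most $d$. There are $O(T^{d+1})$ of them with height at most $T$, so
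$$\sum_{H(\beta)>T}H(\beta)^{-V}\ll T^{d+1-V}.$$

We construct translates $\gamma_1,\gamma_2,\dots$, nested closed intervals $I_j$, and increasing numbers $T_j\to\infty$ such that:

(i) $|x-\beta|\ge H(\beta)^{-V}$ whenever $x\in I_j$, $T_0<H(\beta)\le T_j$ and $\beta\notin\{\gamma_1,\dots,\gamma_j\}$;

(ii) $\sum_{H(\beta)>T_j}H(\beta)^{-V}\le|I_j|/20$.

Start with $I_0=[0,1]$ and a large $T_0$. Given $I_j$ and $T_j$, take $\alpha$ of very large height. The middle third of $I_j$ contains at least $q|I_j|/3-2$ translates of $\alpha$. Discard those that lie within $2H(\beta)^{-V}$ of some $\beta$ with $T_j<H(\beta)\le q^{1/(d+2)}$. By (ii), the number discarded is at most
$$\sum_\beta\big(4qH(\beta)^{-V}+1\big)\le q|I_j|/5+O\big(q^{(d+1)/(d+2)}\big).$$
So some translate $\gamma$ survives.

If $\beta\ne\gamma$ and $H(\beta)>q^{1/(d+2)}$, then (2.5) and (8.1) give
$$|\gamma-\beta|\gg q^{-d\mu}H(\beta)^{-d}\ge H(\beta)^{-d-d(d+2)\mu}.$$
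By the choice of $V$, for large $q$ we conclude that
$$|\gamma-\beta|\ge2H(\beta)^{-V}\quad\text{for all }\beta\ne\gamma\text{ with }H(\beta)>T_j.\tag{8.2}$$

With $h=H(\gamma)$, set
$$\gamma_{j+1}=\gamma,\qquad I_{j+1}=[\gamma+h^{-W},\ \gamma+2h^{-W}],\qquad T_{j+1}=h^2.$$
For large $h$ we have $I_{j+1}\subset I_j$. If $\beta\neq\gamma$ and $H(\beta)\le h^2$, then $|\gamma-\beta|\gg h^{-3d}$ by (2.5). Since $W>3d$, this gives $|x-\beta|\ge|\gamma-\beta|/2$ on $I_{j+1}$. Together with (8.2), it proves (i) for $j+1$. Condition (ii) holds for large $h$ because $2(V-d-1)>W$.

**Step 3: the exponents.** Let $\xi\in\bigcap_j I_j$. Then $|\xi-\gamma_j|\asymp H(\gamma_j)^{-W}$, while $|\xi-\beta|\ge H(\beta)^{-V}$ for all but finitely many other $\beta$. Thus $w_d^*(\xi)=W-1$. Real algebraic numbers satisfy $w_d^*\le d$ [4, Theorem 2.10], so $\xi$ is transcendental.

By (2.5), the other conjugates of $\gamma_j$ are much farther from $\gamma_j$ than $\xi$ is. So (8.1) gives
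$$|P_{\gamma_j}(\xi)|\asymp|P'_{\gamma_j}(\gamma_j)|\,|\xi-\gamma_j|=H(\gamma_j)^{-(W-1+\delta)+o(1)}.$$
Every other primitive irreducible $P$ of degree at most $d$, up to sign, satisfies
$$|P(\xi)|\gg H(P)^{2-d-V}=H(P)^{-(W-2)}$$
by (2.3) and (2.4). Gelfond's inequality now gives $w_d(\xi)=W-1+\delta$. ∎
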